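# Optimal Constants in the Isoperimetric and Cramér-Rao Inequalities for Impulsive Noise Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the noise is alpha-stable, the variance and the Fisher information can be replaced by the α-power and the α-Fisher information of Fahs and Abou-Faycal. Their isoperimetric inequality for entropies, and the Cramér-Rao bound that rests on it, cover $1<\alpha\le2$ and involve a constant $\kappa_\alpha$ whose tightness was left open.

We treat every $0<\alpha<2$, with no regularity condition on the density. We first find the best dimension-free constant relating the α-Fisher information to Shannon's entropy power. In the normalization of Fahs and Abou-Faycal, we show that $\kappa_\alpha$ is tight in no dimension, and that the best constant valid in all large dimensions is $\kappa^*_\alpha=\Gamma(1+\alpha/2)e^{-\gamma_e(1-\alpha/2)}$. The optimal constant in dimension $d$ is attained, and for large $d$ it exceeds $\kappa^*_\alpha$ by a term of exact order $d^{-4/(4+\alpha)}$. We deduce Bayesian and minimax Cramér-Rao bounds, for which $\kappa_\alpha^*$ is again optimal.

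## I. Introduction

Interference in communication systems is often modeled by symmetric alpha-stable laws. These laws have infinite variance, so the mean square error is a poor guide to the quality of an estimator. Fahs and Abou-Faycal [1] built a substitute theory on three quantities.

Let $Z_t\in\mathbb R^d$ have characteristic function $e^{-t|\omega|^\alpha}$, and let $\tilde Z=Z_{1/\alpha}$ be the reference vector.

- The *α-power* $P_\alpha(X)$ is the solution $P$ of $-\mathbb E\ln p_{\tilde Z}(X/P)=h(\tilde Z)$. The left side decreases in $P$. We set $P_\alpha(0)=0$, and $P_\alpha(X)=\infty$ if $\mathbb E\ln(1+|X|)=\infty$.
- The *α-Fisher information* is $J_\alpha(X)=\lim_{t\to0^+}[h(X+Z_t)-h(X)]/t$.
- The *entropy power of order α* is $N_\alpha(X)=e^{\frac\alpha d(h(X)-h(\tilde Z))}$.

For $1<\alpha\le2$, their Generalized Isoperimetric Inequality for Entropies (GIIE) reads

$$Q(X):=\frac1dN_\alpha(X)J_\alpha(X)\ \ge\ \kappa_\alpha=e^{(\alpha-1)(\psi(\alpha)+\gamma_e)-1},\tag{1}$$

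where $\psi$ is the digamma function and $\gamma_e$ is Euler's constant. The case $\alpha=2$ is Stam's inequality [2]. Their Cramér-Rao (CR) bound is derived from (1) and has the same constant.

Let $K_{d,\alpha}$ be the infimum of $Q(X)$ over all $d$-dimensional vectors of finite entropy. Three questions arise, the last two of which are raised in [1]:

1. What holds for $\alpha\le1$, which includes Cauchy noise?
2. Is $\kappa_\alpha$ tight in (1), and is the infimum attained?
3. Is the CR bound tight?

We know of no later improvement of (1). The closest works are the following.

- In integral form, $J_\alpha$ is the nonlocal Fisher information of [3], [4], [5]. Merz and Zacher [5] prove a Blachman-Stam inequality for it for all $0<\alpha<2$.
- One has $J_\alpha\ge4\|(-\Delta)^{\alpha/4}\sqrt p\|_2^2$, so fractional logarithmic Sobolev inequalities such as [6] also bound $J_\alpha$ from below. This can be numerically useful in the lowest dimensions. However, for a standard Gaussian $p$ the right side is at most $4(d/4)^{\alpha/2}$, so this route cannot reach the correct order $d$.

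Our results involve the constant

$$\kappa_\alpha^*=\Gamma\!\left(1+\frac\alpha2\right)e^{-\gamma_e(1-\alpha/2)}.$$

| $\alpha$ | 0.5 | 1 | 1.2 | 1.5 | 1.8 | 2 |
|---|---|---|---|---|---|---|
| $\kappa_\alpha$ | none | none | 0.390 | 0.500 | 0.733 | 1 |
| $\kappa^*_\alpha$ | 0.588 | 0.664 | 0.709 | 0.796 | 0.908 | 1 |

We make four contributions.

1. **A sharp dimension-free Stam inequality.** Theorem 1 relates $J_\alpha$ to Shannon's entropy power for all $\alpha$ and $d$, with the best dimension-free constant.
2. **The optimal constant of the GIIE.** Theorem 2 shows that $K_{d,\alpha}>\kappa^*_\alpha$ beyond an explicit dimension, that $K_{d,\alpha}\to\kappa_\alpha^*$, and gives the exact rate.
3. **Fixed dimension.** Theorem 3 shows that $K_{d,\alpha}$ is attained, and that it exceeds $\kappa_\alpha$ for every $d$ and every $1<\alpha<2$.
4. **Cramér-Rao bounds.** Theorem 4 carries these constants over to arbitrary estimators in general parametric models.

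Several tools are borrowed. Our radial identity is an entropic counterpart of the ground-state representations in [7], [8]. Its kernel is the Lévy measure of the radial stable process studied in [9]. The rearrangement step follows [10]. The passage from an isoperimetric inequality to a Bayesian bound follows the idea of [11], [12].

Section II gives two representations of $J_\alpha$. Section III proves the isoperimetric inequalities and Section IV the CR bounds. Section V concludes and states what remains open.

## II. The α-Fisher Information: Two Representations

Throughout, $0<\alpha<2$, and we write

$$\beta=\alpha/2,\qquad A=d/\alpha .$$

Summands are independent. "Finite entropy" means that there is a density $p$ with $\int p|\ln p|<\infty$. The unit ball has volume $\omega_d$. Positive constants $c,C$ depend on $\alpha$ only. Standard facts on stable laws are collected in Appendix A.

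### A. A Representation by Divergences

The Lévy measure of $Z_1$ is

$$\mu(du)=\frac{2^\alpha\beta\,\Gamma(d/2+\beta)}{\pi^{d/2}\Gamma(1-\beta)}\,\frac{du}{|u|^{d+\alpha}} .$$

**Definition 1.** For any random vector $X$, let $D_X(u)=D(X+u\,\|\,X)$ be the Kullback-Leibler divergence between the two laws, and set

$$J_\alpha(X)=\int D_X(u)\,\mu(du)\in[0,\infty].\tag{2}$$

If $X$ has density $p$, then $D_X(u)=\int k(p(x),p(x+u))\,dx$, where $k(a,b)=a\ln(a/b)-a+b\ge0$. The next lemma shows that (2) agrees with the definition in [1].

**Lemma 1.** *Let $I(t)=I(Z_t;X+Z_t)$.*

*(a) $I(t)\le tJ_\alpha(X)$ for all $t>0$.*

*(b) If $X$ has finite entropy, then $I(t)=h(X+Z_t)-h(X)$, and $I(t)/t\to J_\alpha(X)$ as $t\to0^+$.*

*(c) If $J_\alpha(X)$ and $\mathbb E\ln(1+|X|)$ are finite, then $X$ has finite entropy.*

*Proof.* Mutual information is at most the average divergence from any fixed output law. Together with the chain rule, this gives

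$$I(W;X+W)\le\mathbb E D_X(W),\tag{3}$$

$$I(W+W';X+W+W')=I(W;X+W)+I(W';X+W+W').\tag{4}$$

By data processing, the last term is at most $I(W';X+W')$.

Choose $r_n$ with $t\mu(|u|>r_n)=n$. Let $\Sigma_n$ be the sum of $n$ independent vectors with law $\frac tn\mu|_{\{|u|>r_n\}}$. By (3) and (4), $I(\Sigma_n;X+\Sigma_n)\le tJ_\alpha(X)$. The characteristic function of $\Sigma_n$ is

$$\Big(1-\frac tn\int_{|u|>r_n}(1-\cos\omega\cdot u)\,\mu(du)\Big)^n\longrightarrow e^{-t|\omega|^\alpha}.$$

Lower semicontinuity of mutual information under weak convergence proves (a).

The identity in (b) is standard. For the limit, write $I(t)=\int D(X+u\|X+Z_t)\,p_{Z_t}(u)\,du$. As $t\to0$, $p_{Z_t}(u)/t$ tends to the density of $\mu$ for $u\ne0$, and $X+Z_t\to X$ in law. Lower semicontinuity of the divergence and Fatou's lemma give $\liminf I(t)/t\ge J_\alpha(X)$. Part (a) gives the reverse bound.

In (c), $I(1)$ is finite, so $D(X+u\|X+Z_1)<\infty$ for some $u$. Since $X+Z_1$ has a bounded density, $X$ has a density $p$ with $\int p\ln_+p<\infty$. The logarithmic moment makes $\int p\ln_+(1/p)$ finite. ∎

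We use the following properties.

- *Scaling.* $J_\alpha(aX)=|a|^{-\alpha}J_\alpha(X)$, so $Q$ is scale invariant.
- *Stable vectors.* Since $h(Z_t)=h(Z_1)+A\ln t$, we have $J_\alpha(Z_t)=A/t$ and $N_\alpha(Z_t)=\alpha t$.
- *Sums* [1], [5]. Data processing gives $D_{X+X'}(u)\le D_X(\lambda u)+D_{X'}((1-\lambda)u)$. Hence, for $0\le\lambda\le1$,
$$J_\alpha(X+X')\le\lambda^\alpha J_\alpha(X)+(1-\lambda)^\alpha J_\alpha(X').\tag{5}$$
- *Rearrangement.* Symmetric decreasing rearrangement preserves $h$ and does not increase $J_\alpha$ (Appendix C).

### B. An Exact Formula for Radial Vectors

Let $X$ have a radial density $p$, and let $f$ be the density of $Y=\alpha\ln|X|$. Then

$$p(x)=\frac{f(y)e^{-Ay}}{A\omega_d},\qquad h(X)=h(Y)+A\,\mathbb EY+\ln(A\omega_d).\tag{6}$$

If $p$ is radially non-increasing, then $\omega_d|x|^dp(x)\le1$, and so

$$f\le A,\qquad h(Y)\ge-\ln A.\tag{7}$$

For $Y_Z=\alpha\ln|Z_1|$, Appendix A gives

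$$y_0:=\mathbb EY_Z=\alpha\ln2+\gamma_e(1-\beta)+\beta\psi(d/2),\qquad -C\le h(Y_Z)\le2.22.\tag{8}$$

Now assume $d>\alpha$, fix a unit vector $e_1$, and put

$$\ell=2^\alpha\,\Gamma(1+\beta)\frac{\Gamma(d/2)}{\Gamma(d/2-\beta)}.$$

Let $\ell\,\varpi(u)\,du$ be the image of $\mu$ under the map $z\mapsto\alpha\ln|e_1+z|$.

**Lemma 2 (Radial Identity).** *Let $d>\alpha$. Let $X$ be radial, with $\mathbb E|Y|$, $h(Y)$ and $M=\mathbb Ee^{-Y}$ finite. Define the density $w(y)=e^{-y}f(y)/M$ and the non-negative quantities*

$$\mathcal J=\int D\big(w\,\|\,w(\cdot+u)\big)\varpi(u)\,du,\qquad\Delta=\ln M+\mathbb EY .$$

*Then*

$$J_\alpha(X)=\ell M(A-1+\mathcal J),\tag{9}$$

$$\ln\frac{Q(X)}{\kappa_\alpha^*}=\ln\Big(1+\frac{\mathcal J-1}{A}\Big)+\Delta+\frac{h(Y)-h(Y_Z)}{A}-\delta,\tag{10}$$

*where $\delta$ does not depend on $X$ and $0\le\delta\le\frac{A}{2(A-1)^2}$.*

*Proof.* In $J_\alpha=\iint k(p(x),p(x+z))\,\mu(dz)\,dx$, rescale $z$ by $|x|$. Then use rotation invariance, (6), and the homogeneity of $k$. All integrands are non-negative, so Tonelli's theorem gives

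$$\begin{aligned}J_\alpha(X)&=\ell M\iint k\big(w(y),e^{-(A-1)u}w(y+u)\big)\,dy\,\varpi(u)\,du\\&=\ell M\Big[\mathcal J+\int\big((A-1)u-1+e^{-(A-1)u}\big)\varpi(u)\,du\Big].\end{aligned}$$

The last integral equals

$$\frac1\ell\int\big((d-\alpha)\ln|e_1+z|+|e_1+z|^{\alpha-d}-1\big)\,\mu(dz),$$

which is $A-1$ by (23) in Appendix A. This proves (9).

By definition, $Q(X)=\frac{J_\alpha(X)}A\,e^{(h(X)-h(Z_1))/A}$. By (8),

$$\ln\ell-y_0=\ln\kappa^*_\alpha-\delta,\qquad\delta=\ln\frac{\Gamma(d/2-\beta)}{\Gamma(d/2)}+\beta\psi(d/2).\tag{11}$$

Substituting (6), (9) and (11) gives (10). Taylor's formula gives $0\le\delta\le\frac{\beta^2}2\psi'(\beta(A-1))$, and the bound $\psi'(x)\le x^{-1}+x^{-2}$ completes the proof. ∎

The kernel $\varpi$ is comparable to one that does not depend on $d$. With $s_\beta=\frac{\sin\pi\beta}{\pi\beta}$, define for $u>0$ the decreasing function

$$\varpi_0(u)=\frac{s_\beta\,e^{-u}}{(1-e^{-u/\beta})^{1+\beta}},\qquad\text{so that}\qquad\int_u^\infty\varpi_0=\frac{s_\beta}{(e^{u/\beta}-1)^{\beta}}.\tag{12}$$

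**Lemma 3.** *For $u>0$, we have $\varpi(u)\ge\varpi_0(u)$ and $\varpi(-u)\le\varpi(u)$. If $d\ge4$, then also $\varpi(u)\le2\big(1+\frac8{du}\big)^\beta\varpi_0(u)$.*

The proof is in Appendix B.

## III. Sharp Isoperimetric Inequalities for Entropies

### A. A Dimension-Free Stam Inequality

Let $N(X)=\frac1{2\pi e}e^{2h(X)/d}$ be Shannon's entropy power. The Entropy Power Inequality (EPI) states that $N(X+X')\ge N(X)+N(X')$ whenever the three entropies exist [13].

**Theorem 1 (Stam Inequality of Order α).** *For every $0<\alpha<2$, every $d\ge1$ and every $X$ of finite entropy,*

$$\frac1d\,N(X)^{\alpha/2}J_\alpha(X)\ \ge\ C^*_\alpha:=2^{\alpha/2-1}\,\Gamma(\alpha/2).\tag{13}$$

*For each $\alpha$, no larger constant is valid in all dimensions.*

Setting $\alpha=2$ in (13) gives Stam's inequality.

*Proof.* Let $G_s\sim\mathcal N(0,2s\mathrm I)$. The measure $\mu$ is the mixture of the laws of $G_s$ with weight $\nu(ds)=\frac{\beta}{\Gamma(1-\beta)}s^{-1-\beta}ds$. By (3), the EPI and an integration by parts,

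$$\begin{aligned}J_\alpha(X)&\ge\int[h(X+G_s)-h(X)]\,\nu(ds)\\&\ge\frac d2\int\ln\Big(1+\frac{2s}{N(X)}\Big)\nu(ds)=\frac d2\,\Gamma(\beta)\Big(\frac2{N(X)}\Big)^\beta .\end{aligned}$$

This is (13).

For optimality, write $Z_1=G_S$ as in Appendix A, and put $\iota=I(S;Z_1)$. Then $h(Z_1)=h(G_1)+\frac d2\mathbb E\ln S+\iota$, which gives

$$\frac{N(X)^{\beta}J_\alpha(X)}{d\,C^*_\alpha}=\frac{Q(X)}{\kappa_\alpha^*}\,e^{\iota/A}.\tag{14}$$

By (6), (7) and (8),

$$0\le\iota=h(Y_Z)-h(\alpha\ln|G_1|)\le\ln(10A).\tag{15}$$

Hence $e^{\iota/A}\to1$ as $d\to\infty$. The vectors (19) constructed below satisfy $\limsup_dQ\le\kappa_\alpha^*$, so (13) cannot be improved. ∎

### B. The Optimal Constant of the GIIE

**Theorem 2 (Sharp GIIE).** *Let $0<\alpha<2$.*

*(i) For every $d$, $\;K_{d,\alpha}\ge\kappa^*_\alpha\,(10d/\alpha)^{-\alpha/d}$.*

*(ii) If $d(2-\alpha)^3\ge10^6\alpha$, then $K_{d,\alpha}>\kappa^*_\alpha$.*

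*(iii) For all sufficiently large $d$,*

$$c\,d^{-4/(4+\alpha)}\le K_{d,\alpha}-\kappa^*_\alpha\le C\,d^{-4/(4+\alpha)}.$$

Thus $\kappa^*_\alpha$ is the largest constant for which the GIIE holds in all large dimensions. For $\alpha\le7\cdot10^{-6}$, part (ii) covers every $d$, so $\inf_dK_{d,\alpha}=\kappa^*_\alpha$. We have not optimized the number $10^6$.

*Proof.* Part (i) follows from (13), (14) and (15).

For the other lower bounds, $d>\alpha$. We may assume that $J_\alpha(X)<\infty$ and that $p$ is radially non-increasing. Lemma 2 then applies (Appendix C). After scaling we may take $M=1$, so that $f=e^yw$ and

$$\Delta=\int yf=D(f\|w)=\int gw,\qquad g(y)=ye^y-e^y+1\ge\tfrac14\min(y^2,1).\tag{16}$$

The last inequality holds because $g(y)/y^2=\int_0^1te^{ty}dt$ increases, $g$ decreases on $y<0$, and $g(-1)>1/4$.

*Proof of (ii).* Put $B=2/(1-\beta)$. The hypothesis says that $A\ge15625B^3$, so in particular $A\ge125000$. By (8) and Lemma 2, $h(Y_Z)+A\delta\le2.73$. In view of (10), it suffices to show that

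$$T:=A\ln\Big(1+\frac{\mathcal J-1}A\Big)+A\Delta+h(Y)\ge3 .$$

If $\mathcal J-1>2\ln A$ or $A\Delta>2\ln A$, then (7) gives $T\ge\ln A-2>3$. Assume that neither holds. The inequality $\ln(1+x)\ge x-x^2$, valid for $x\ge-1/2$, then gives

$$T\ge\mathcal J+A\Delta+h(Y)-1.01.\tag{17}$$

Choose $u_0$ so that $\sigma=\varpi_0\mathbf 1_{u>u_0}$ is a probability density. By (12), $\sup\sigma=1+s_\beta^{-1/\beta}$. The product formula for the sine and the bound $\zeta(2j)\le\frac{2j}{2j-1}$ give

$$-\frac{\ln s_\beta}\beta=\sum_{j\ge1}\frac{\zeta(2j)}j\beta^{2j-1}\le\ln\frac{1+\beta}{1-\beta}.$$

Hence $\sigma\le B$.

Let $v=\min(w,f)$ and $\tau=1-\int v$. Pinsker's inequality gives $\tau\le\sqrt{\Delta/2}\le\sqrt{\ln A/A}$. Therefore $\tau\le0.01$ and $\tau\ln A\le0.12$. The function $m=(v*\sigma)/(1-\tau)$ is a probability density bounded by $B$.

We now use $\varpi\ge\sigma$, $v\le w$, $k\ge 0$ and $k(a,b)\ge a(\ln a-\ln b-1)$ to obtain

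$$\begin{aligned}\mathcal J&\ge\iint\min(1,e^y)\,k\big(w(y),w(y+u)\big)\sigma(u)\,du\,dy\\&\ge\int v\ln w-(1-\tau)\Big(1+\int m\ln w\Big).\end{aligned}\tag{18}$$

Consider the first integral. The function $f-v$ is non-negative, has mass $\tau$, and is supported on $y\ge0$. Since $f\le A$,

$$\int v\ln w+h(Y)=-\int(f-v)\ln f-\int yv\ \ge\ -\tau\ln A-\Delta .$$

For the second integral, apply $\ln x\le x-1$ with $x=(A-1)gw/m$:

$$-1-\int m\ln w\ \ge\ \ln(A-1)-(A-1)\Delta+\int m\ln\frac gm .$$

Among densities bounded by $B$, the integral $\int m\ln\min(y^2,1)$ is smallest for the uniform density on $|y|\le\frac1{2B}$. Its value there is $-\ln(4e^2B^2)$. With (16), this gives $\int m\ln(g/m)\ge-\ln(16e^2B^3)$.

Substituting these bounds in (18),

$$\mathcal J+A\Delta+h(Y)\ge(1-\tau)\ln\frac{A-1}{16e^2B^3}-\tau\ln A\ge0.99\ln131-0.12>4.7 .$$

By (17), $T>3$.

*Lower bound in (iii).* Put $\varepsilon=A^{-1/(2+\beta)}$. Then

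$$\varepsilon^2=A^{-4/(4+\alpha)}=\varepsilon^{-\beta}/A,\qquad\frac{\ln A}A=o(\varepsilon^2).$$

By (7), (8) and (10), for large $d$,

$$\ln\frac{Q(X)}{\kappa_\alpha^*}\ge\ln\Big(1+\frac{\mathcal J-1}A\Big)+\Delta-\frac{\ln A+3}A .$$

If $\Delta\ge\varepsilon^2$, the right side is at least $\varepsilon^2/2$ for large $d$.

Otherwise, (16) shows that $w$ gives mass at least $1-4/49>0.9$ to the interval $[-7\varepsilon,7\varepsilon]$. For $u>14\varepsilon$, the density $w(\cdot+u)$ gives this interval mass at most $0.1$. By data processing, $D(w\|w(\cdot+u))\ge0.9\ln10-\ln2>1$. Lemma 3 and (12) then give $\mathcal J\ge c\,\varepsilon^{-\beta}=cA\varepsilon^2$.

In both cases $\ln(Q/\kappa^*_\alpha)\ge c\,\varepsilon^2$.

*Upper bound in (iii).* With the same $\varepsilon$, let $X$ be the radial vector for which $Y$ has density

$$f(y)=\rho(y)(1+\tanh y),\qquad\rho(y)=\frac2{\pi\varepsilon}\Big(1+\frac{y^2}{\varepsilon^2}\Big)^{-2}.\tag{19}$$

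Since $\rho$ is an even density of variance $\varepsilon^2$, $f$ is a density, and

$$\mathbb EY^2=\varepsilon^2,\qquad\mathbb EY=\int\rho\,y\tanh y\le\varepsilon^2,\qquad M=\int\frac\rho{\cosh y}\le1 .$$

Hence $\Delta\le\varepsilon^2$, and $h(Y)\le0$ for large $d$.

The density $w\propto\rho/\cosh$ is even. We have the elementary inequalities

$$(1+(a+b)^2)(1+(a-b)^2)\le(1+a^2)^2(1+b^2)^2,$$

$$\cosh(y+u)\cosh(y-u)\le\cosh^2y\,\cosh^2u .$$

They give

$$D(w\|w(\cdot+u))=\frac12\int w(y)\ln\frac{w(y)^2}{w(y+u)w(y-u)}\,dy\le2\ln\Big(1+\frac{u^2}{\varepsilon^2}\Big)+\ln\cosh u .$$

By Lemma 3, $\varpi(u)\le Ce^{-|u|/2}\big(|u|^{-1-\beta}+d^{-\beta}|u|^{-1-\alpha}\big)$. Since $\varepsilon\ge1/d$ for large $d$,

$$\mathcal J\le C\big(1+\varepsilon^{-\beta}+d^{-\beta}\varepsilon^{-\alpha}\big)\le C\varepsilon^{-\beta}=CA\varepsilon^2.\tag{20}$$

Now (8) and (10) give $\ln(Q/\kappa^*_\alpha)\le C\varepsilon^2$. ∎

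### C. Tightness and Attainment in a Fixed Dimension

Let $\Phi(r)=r$ if $\alpha\le1$. If $\alpha>1$, let $\Phi(r)=\int_0^r(1+u^q)^{-1/q}du$ with $q=1/(\alpha-1)$.

**Theorem 3.** *For every $d\ge1$ and $0<\alpha<2$, the infimum $K_{d,\alpha}$ is attained by a radially non-increasing density, and*

$$K_{d,\alpha}\ \ge\ \kappa'_\alpha:=\sup_{r>0}\,r\big(e^{\Phi(r)/\beta}-1\big)^{-\beta}.$$

*Moreover, $\kappa'_\alpha>\kappa_\alpha$ for $1<\alpha<2$, and $\kappa'_\alpha>1/e$ for $\alpha\le1$.*

*Proof.* We follow the flow argument of [1], but stop it at a finite time and apply the EPI there.

Let $J=J_\alpha(X)<\infty$ and $r=tJ/A$. We claim that $I(t)\le A\Phi(r)$. For $\alpha\le1$ this is Lemma 1(a). For $\alpha>1$, optimizing $\lambda$ in (5) gives $J_\alpha(X+Z_t)\le J(1+r^q)^{-1/q}$. By (4) and Lemma 1(a), $I(t+s)-I(t)\le sJ_\alpha(X+Z_t)$. Passing to the limit in Riemann sums proves the claim.

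The EPI gives $I(t)\ge\frac d2\ln\big(1+(r/Q(X))^{1/\beta}\big)$. Comparing the two bounds gives $Q(X)\ge\kappa'_\alpha$. For $\alpha\le1$, the choice $r=1$ shows that $\kappa'_\alpha>1/e$.

For $\alpha>1$, put $a=\alpha-1$. We substitute $x=u^q/(1+u^q)$ and use $\int_0^1\frac{1-x^{a-1}}{1-x}dx=\psi(a)+\gamma_e$. As $r\to\infty$, this gives

$$\Phi(r)=a\int_0^{r^q/(1+r^q)}\frac{x^{a-1}}{1-x}\,dx=\ln\frac r{\kappa_\alpha}+O(r^{-q}).$$

Since $1/\beta<q$,

$$r\big(e^{\Phi(r)/\beta}-1\big)^{-\beta}=\kappa_\alpha\Big(1+\beta(\kappa_\alpha/r)^{1/\beta}+o(r^{-1/\beta})\Big),$$

which exceeds $\kappa_\alpha$ for large $r$. Attainment is proved in Appendix C. ∎

## IV. Parameter Estimation: A Sharp Generalized Cramér-Rao Bound

Let $X\sim\mathsf P_\theta$ with $\theta\in\mathbb R^d$, and define

$$\mathsf J_\alpha(\theta)=\int D(\mathsf P_\theta\|\mathsf P_{\theta+u})\,\mu(du).$$

For $n$ observations $\theta+V_i$, where the $V_i$ are independent copies of a noise vector $V$, this equals $nJ_\alpha(V)$.

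The bound stated in [1] is $P_\alpha(\hat\theta-\theta)^\alpha\ge d\kappa_\alpha/J_\alpha(V)$ for $n=1$. It cannot hold for every estimator at every $\theta$, because a constant estimator is exact at one point. We therefore state Bayesian and minimax bounds. For a translation-equivariant estimator the law of the error does not depend on $\theta$, and the minimax bound then holds at each $\theta$.

**Theorem 4 (Generalized Cramér-Rao Bound).** *Let $0<\alpha<2$ and let $\hat\theta$ be any estimator. For a random parameter $\Theta$,*

$$P_\alpha\big(\hat\theta(X)-\Theta\big)^\alpha\ge\frac{d\,K_{d,\alpha}}{J_\alpha(\Theta)+\mathbb E\,\mathsf J_\alpha(\Theta)}.\tag{21}$$

*In the additive model with $n$ observations,*

$$\sup_\theta P_\alpha\big(\hat\theta-\theta\big)^\alpha\ge\frac{d\,K_{d,\alpha}}{nJ_\alpha(V)}.\tag{22}$$

*In particular, (22) holds with $\kappa^*_\alpha$ in place of $K_{d,\alpha}$ under the condition of Theorem 2(ii). With any larger constant, it fails in all sufficiently large dimensions.*

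*Proof.* Let $\mathcal E=\hat\theta(X)-\Theta$. Data processing and the chain rule give

$$D_{\mathcal E}(-u)\le D\big((\Theta+u,X)\,\|\,(\Theta,X)\big)=D_\Theta(u)+\mathbb ED(\mathsf P_\Theta\|\mathsf P_{\Theta+u}).$$

Integrating against $\mu$, we get $J_\alpha(\mathcal E)\le J_\alpha(\Theta)+\mathbb E\,\mathsf J_\alpha(\Theta)$.

We may assume that this bound and $P_\alpha(\mathcal E)$ are finite. Then $\mathcal E$ has finite entropy by Lemma 1(c). Gibbs' inequality gives $h(\mathcal E)\le h(\tilde Z)+d\ln P_\alpha(\mathcal E)$, that is, $N_\alpha(\mathcal E)\le P_\alpha(\mathcal E)^\alpha$. The definition of $K_{d,\alpha}$ now gives (21).

Suppose that $P_\alpha(\hat\theta-\theta)\le P$ for all $\theta$, where $P>0$. Then $-\mathbb E_\theta\ln p_{\tilde Z}((\hat\theta-\theta)/P)\le h(\tilde Z)$ for all $\theta$. Averaging shows that $P_\alpha(\mathcal E)\le P$ under every prior. Taking $\Theta=Z_t$ and letting $t\to\infty$ in (21) gives (22).

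For optimality, take $n=1$ and $\hat\theta(X)=X$, whose error is $V$. Fix $0<\eta<1$. Let $V$ be radial with $\alpha\ln|V|=y_0-\eta+Y$, where $Y$ has density (19).

By (6), (8) and (25) in Appendix A,

$$-\ln p_{Z_1}(x)-h(Z_1)\le(A+1)(y-y_0)+C\qquad\text{for } y=\alpha\ln|x|\ge y_0-1 .$$

The left side increases with $|x|$, and $\mathbb EY_+\le\varepsilon$. Therefore, for large $d$,

$$-\mathbb E\ln p_{Z_1}(V)-h(Z_1)\le(A+1)(\varepsilon-\eta)+C<0 .$$

Since $Z_1$ has the law of $\alpha^{1/\alpha}\tilde Z$, this implies $P_\alpha(V)^\alpha\le\alpha$. By (9), (11) and (20),

$$\frac{P_\alpha(V)^\alpha J_\alpha(V)}d\le\ell\,e^{\eta-y_0}\Big(1+\frac{\mathcal J}A\Big)\le\kappa^*_\alpha e^\eta(1+C\varepsilon^2).$$

As $\eta$ is arbitrary and $\varepsilon\to0$, the last claim follows. ∎

When the noise is itself stable with scale $\gamma$, the lower bound stated in [1] is $(\alpha\kappa_\alpha)^{1/\alpha}\gamma$. In this case the exact value can be found in every dimension.

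**Corollary 1 (Stable Noise).** *Let $X=\theta+V$ with $V\sim Z_{\gamma^\alpha}$. Then*

$$\inf_{\hat\theta}\sup_\theta P_\alpha(\hat\theta-\theta)=\alpha^{1/\alpha}\gamma,$$

*and the maximum likelihood estimator $\hat\theta(X)=X$ is minimax.*

*Proof.* With $\Theta\sim Z_t$,

$$h(\mathcal E)\ge h(\Theta|X)=h(\Theta)+h(V)-h(X)=h(V)-A\ln(1+\gamma^\alpha/t).$$

As in the proof of Theorem 4, the worst-case α-power $P$ satisfies $P^\alpha\ge N_\alpha(\mathcal E)\ge\alpha\gamma^\alpha/(1+\gamma^\alpha/t)$. Now let $t\to\infty$. The estimator $X$ attains the bound, because $P_\alpha(V)=\alpha^{1/\alpha}\gamma$. ∎

## V. Conclusion

The isoperimetric and CR inequalities for impulsive noise extend to every $0<\alpha<2$. With Shannon's entropy power, the best dimension-free constant is $2^{\alpha/2-1}\Gamma(\alpha/2)$. In the normalization of [1], extremal laws exist, $\kappa_\alpha$ is never tight for $\alpha<2$, and the best constant valid in all large dimensions is $\kappa_\alpha^*$.

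We expect that $K_{d,\alpha}\ge\kappa^*_\alpha$ for every $d$ and $\alpha$, but we have not proved this when $d(2-\alpha)^3<10^6\alpha$. For each $\alpha$ this leaves finitely many dimensions. In those, our lower bounds are the ones in Theorem 2(i) and Theorem 3.

## Appendix A. Stable Laws, Riesz Kernels and Hypergeometric Functions

**Stable laws** [14], [15]. We have $\int(1-\cos\omega\cdot u)\,\mu(du)=|\omega|^\alpha$. For $u\neq0$, $p_{Z_t}(u)/t$ tends to the density of $\mu$ as $t\to0$. The mixture formula for $\mu$ used in Theorem 1 is a Gamma integral.

One can write $Z_1=G_S=\sqrt S\,G_1$, where $S>0$ is independent of $G_1$ and

$$\mathbb ES^{-z}=\frac{\Gamma(1+z/\beta)}{\Gamma(1+z)},\qquad z>-\beta .$$

The density of $S$ is bounded, continuous and positive on $(0,\infty)$. At infinity it is asymptotic to a multiple of $s^{-1-\beta}$.

**Riesz kernels** [16]. For $-\alpha<a<d$,

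$$\mathrm{p.v.}\!\int\big(|e_1+z|^{-a}-1\big)\mu(dz)=-2^\alpha\frac{\Gamma(\frac{d-a}2)\Gamma(\frac{a+\alpha}2)}{\Gamma(\frac a2)\Gamma(\frac{d-a-\alpha}2)} .$$

For $d>\alpha$, evaluating at $a=d-\alpha$ and differentiating at $a=0$ give

$$\mathrm{p.v.}\!\int\big(|e_1+z|^{\alpha-d}-1\big)\mu(dz)=0,\qquad\mathrm{p.v.}\!\int\ln|e_1+z|\,\mu(dz)=\frac\ell\alpha.\tag{23}$$

**Spherical means.** For $U$ uniform on the unit sphere and $R>1$, the Gegenbauer expansion gives the classical formula

$$\mathbb E|RU-e_1|^{-d-\alpha}=R^{-d-\alpha}\,{}_2F_1\big(\tfrac d2+\beta,1+\beta;\tfrac d2;R^{-2}\big).\tag{24}$$

**Consequences for $Y_Z$.** We have $Y_Z=\beta\ln S+\beta\ln(4H)$, where $H=|G_1|^2/4$ is a Gamma variable of shape $d/2$. The moments of $S$ give

$$\mathbb E[\beta\ln S]=\gamma_e(1-\beta),\qquad\operatorname{Var}Y_Z=\frac{\pi^2}6(1-\beta^2)+\beta^2\psi'(d/2)\le\frac{\pi^2}2 .$$

This yields the value of $y_0$ in (8), and $h(Y_Z)\le\frac12\ln(\pi^3e)<2.22$. The density of $\beta\ln S$ is bounded and does not depend on $d$, so $h(Y_Z)\ge-C$.

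After centering, the density of $\beta\ln S$ is at least $ce^{-y}$ on $y\ge-5$. By Chebyshev's inequality, $\beta\ln(4H)$ lies within $4$ of its mean with probability at least $1/2$. Convolving the two, we obtain, uniformly in $d$,

$$f_{Y_Z}(y)\ge c\,e^{-(y-y_0)}\qquad\text{for }y\ge y_0-1.\tag{25}$$

## Appendix B. Proof of Lemma 3

Use polar coordinates for $e_1+z$, with radius $R=e^{u/\alpha}$. For $u>0$ and $x=e^{-u/\beta}$, formula (24) gives

$$\varpi(u)=s_\beta\,b\,e^{-u}\sum_{n\ge0}r_n\frac{(1+\beta)_n}{n!}x^n,$$

where

$$b=\frac{\Gamma(\frac d2+\beta)\Gamma(\frac d2-\beta)}{\Gamma(\frac d2)^2},\qquad r_n=\frac{(\frac d2+\beta)_n}{(\frac d2)_n}.$$

We have $r_n\ge1$, and $b\ge1$ by log-convexity of $\Gamma$. The binomial series then gives $\varpi\ge\varpi_0$.

The identity $|R^{-1}U-e_1|=R^{-1}|RU-e_1|$ gives $\varpi(-u)=e^{-(A-1)u}\varpi(u)\le\varpi(u)$.

Now let $d\ge4$. Since $b$ increases with $\beta$, we have $b\le\frac{d}{d-2}\le2$. Also,

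$$r_n\le\exp\Big(\beta\sum_{j<n}\frac1{d/2+j}\Big)\le\Big(1+\frac{4n}d\Big)^\beta .$$

The weights $(1-x)^{1+\beta}\frac{(1+\beta)_n}{n!}x^n$ form a probability distribution with mean $\frac{(1+\beta)x}{1-x}\le\frac2u$. Jensen's inequality gives the upper bound. ∎

## Appendix C. Rearrangement and Existence of Minimizers

Symmetrizing (2), and writing $\mu(\cdot)$ also for the density of $\mu$, we have

$$J_\alpha(X)=\frac12\iint(p(x)-p(y))\ln\frac{p(x)}{p(y)}\,\mu(x-y)\,dx\,dy\ \ge\ 4\|(-\Delta)^{\alpha/4}\sqrt p\|_2^2.\tag{26}$$

The inequality uses $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$.

**Rearrangement.** We have

$$(a-b)\ln\frac ab=\int_0^\infty\!\!\int_0^\infty(\mathbf 1_{a>s}-\mathbf 1_{b>s})(\mathbf 1_{a>t}-\mathbf 1_{b>t})\,ds\,\frac{dt}t,$$

with a non-negative integrand. Replace $\mu$ in (26) by $\mu_n=\min(\mu,n)$. The nested sets $E=\{p>s\}$ and $F=\{p>t\}$ then contribute

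$$\|\mu_n\|_1\min(|E|,|F|)-\int_E\!\int_F\mu_n(x-y)\,dx\,dy .$$

By Riesz's rearrangement inequality, this does not increase when $E$ and $F$ are replaced by centered balls of the same volumes. Integrating in $s,t$ and letting $n\to\infty$ shows that rearrangement does not increase $J_\alpha$.

**The hypotheses of Lemma 2.** Let $p$ be radially non-increasing, with finite entropy and finite $J_\alpha$. Since $\omega_d|x|^dp(x)\le1$,

$$\mathbb E\ln_+(\omega_d|X|^d)\le\int p\ln_+(1/p).\tag{27}$$

Hence $\mathbb EY_+<\infty$. For $d>\alpha$, the fractional Hardy inequality (see [7]) bounds $\int p\,|x|^{-\alpha}dx$ by a multiple of $\|(-\Delta)^{\alpha/4}\sqrt p\|_2^2$. So $M<\infty$ by (26). It follows that $\mathbb E|Y|$ is finite, and $h(Y)$ is finite by (6).

**Existence.** Take a minimizing sequence of radially non-increasing densities $p_n$, scaled so that $J_\alpha=1$. Their entropies are bounded above.

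By (26), $\sqrt{p_n}$ is bounded in $H^{\beta}(\mathbb R^d)$. By the Sobolev and Rellich theorems, $p_n$ is bounded in $L^r$ for some $r>1$, and a subsequence converges to some $p$ almost everywhere and in $L^1_{\rm loc}$.

The functions $p_n\ln_+p_n$ are uniformly integrable and are supported in the centered ball of volume one. Their integrals therefore converge to $\int p\ln_+p$. Consequently $\int p_n\ln_+(1/p_n)$ is bounded. By (27) the sequence is tight, so $p$ is a probability density.

Fatou's lemma, applied to $p_n\ln_+(1/p_n)$ and to the double integral in (26), shows that $p$ has finite entropy, that $h(p)\le\liminf h(p_n)$, and that $J_\alpha(p)\le1$. Thus $p$ attains $K_{d,\alpha}$. ∎

## References

[1] J. Fahs and I. Abou-Faycal, "Information measures, inequalities and performance bounds for parameter estimation in impulsive noise environments," *IEEE Trans. Inf. Theory*, vol. 64, 2018; arXiv:1609.00832.

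[2] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, vol. 2, 1959.

[3] M. Erbar, "Gradient flows of the entropy for jump processes," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 50, 2014.

[4] S. Salem, "Propagation of chaos for fractional Keller Segel equations in diffusion dominated and fair competition cases," *J. Math. Pures Appl.*, vol. 132, 2019.

[5] F. Merz and R. Zacher, "Nonlocal Fisher information: lifting, local limit, and the Blachman-Stam inequality," arXiv:2603.22079, 2026.

[6] M. Chatzakou and M. Ruzhansky, "Revised logarithmic Sobolev inequalities of fractional order," arXiv:2302.05126, 2023.

[7] R. L. Frank, E. H. Lieb and R. Seiringer, "Hardy-Lieb-Thirring inequalities for fractional Schrödinger operators," *J. Amer. Math. Soc.*, vol. 21, 2008.

[8] K. Bogdan, T. Jakubowski, J. Lenczewska and K. Pietruska-Pałuba, "Optimal Hardy inequality for the fractional Laplacian on $L^p$," arXiv:2103.06550, 2021.

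[9] M. E. Caballero, J. C. Pardo and J. L. Pérez, "Explicit identities for Lévy processes associated to symmetric stable processes," arXiv:0911.0712, 2009.

[10] F. J. Almgren and E. H. Lieb, "Symmetric decreasing rearrangement is sometimes continuous," *J. Amer. Math. Soc.*, vol. 2, 1989.

[11] S. Yu. Efroimovich, "Information contained in a sequence of observations," *Problems Inform. Transmission*, vol. 15, 1979.

[12] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade, "A family of Bayesian Cramér-Rao bounds, and inequalities for log-concave priors," *Proc. IEEE ISIT*, 2019.

[13] S. G. Bobkov and G. P. Chistyakov, "Entropy power inequality for the Rényi entropy," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[14] R. M. Blumenthal and R. K. Getoor, "Some theorems on stable processes," *Trans. Amer. Math. Soc.*, vol. 95, 1960.

[15] V. M. Zolotarev, *One-Dimensional Stable Distributions*, Amer. Math. Soc., 1986.

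[16] M. Kwaśnicki, "Fractional Laplace operator and its properties," in *Handbook of Fractional Calculus with Applications*, vol. 1, De Gruyter, 2019.
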